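# Flavor branes in non-commutative and Yang–Baxter deformed backgrounds: exact meson spectra and couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a probe D-brane in any type II background and deform the background by any unimodular Yang–Baxter transformation generated by symmetries of the brane. We prove that the quadratic Born–Infeld plus Wess–Zumino action for the bosonic fluctuations is unchanged. For a D7-brane in the dual of non-commutative $\mathcal N=4$ Yang–Mills theory this gives the exact meson spectrum, which is the commutative one for every value of the non-commutativity. The mixing and the missing modes found by Areán, Paredes and Ramallo are cancelled by a coupling to the Ramond–Ramond six-form that their action leaves out. The deformation does affect the interactions. We obtain the three-meson couplings of the D3/D7 system for all these deformations, and the action to all orders in the non-commutative case. We also prove that the classical energy–spin relation of large-spin mesons does not depend on the non-commutativity.

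## 1 Introduction

The gauge/gravity correspondence [1] accommodates quarks by means of flavor branes [2]. When these branes are few they can be treated as probes, and their normal modes are the mesons of the dual theory. The basic example is a D7-brane in $AdS_5\times S^5$, whose spectrum was found in closed form in ref. [3].

Gauge theories on a non-commutative plane arise from D-branes in a $B$-field [4]. Their gravity dual [5] depends on a parameter $\Theta$ and is obtained from $AdS_5\times S^5$ by a TsT transformation [6]. It is the simplest of the homogeneous Yang–Baxter deformations, which are conjectured to describe twist-non-commutative gauge theories [7] and which solve the supergravity equations when they are unimodular [8].

Flavor was added to this background by Areán, Paredes and Ramallo [9]. They found that the Born–Infeld term of the D7-brane is independent of $\Theta$ at quadratic order, but that the Wess–Zumino term mixes a scalar with the electric field. From a WKB and numerical study they concluded that one tower of mesons is cut off from above, and disappears for $0.41<\Theta L<1.37$, where $L$ is the D3–D7 separation. They asked whether this is an artifact, and left the meson interactions open. Similar effects were later reported for the D4/D8 model [10].

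Other results point in the opposite direction. Planar diagrams feel a twist only through their external legs [11]. The open string metric is undeformed [12], as are the no-force condition [13] and the moduli space metric [14] of certain color brane probes. Imeroni [15] argued that probes wrapping the TsT directions are likely to be insensitive to the transformation. Haque and Hashimoto [16] observed numerically that the energy–spin relation of rotating strings does not depend on $\Theta$. To our knowledge, however, the full fluctuation problem with Ramond–Ramond (RR) couplings has not been settled.

In this paper we settle it for every probe brane and every unimodular deformation that preserves it. The tool is an exact formula, eq. (3.6), that expresses the deformed Lagrangian in terms of the undeformed one. It extends identities known for the Born–Infeld determinant [4, 17] and for RR couplings with constant non-commutativity [13, 18]. The formula holds in curved backgrounds, for non-constant bivectors, and for arbitrary motion of the brane. We deduce from it that the linearized equations are not deformed. This replaces the approximate spectrum of ref. [9] by an exact one and corrects its qualitative features. The same calculation, taken one order further, gives the meson couplings.

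The plan is the following. Section 2 describes the backgrounds, and section 3 contains the general proof. In section 4 we obtain the D7-brane spectrum and locate the discrepancy with ref. [9]. Section 5 deals with interactions and section 6 with rotating strings. We conclude in section 7. Appendix A proves an identity for the Wess–Zumino term, and appendix B treats the Maldacena–Núñez background.

## 2 The deformed supergravity backgrounds

We start from a type II solution, the *seed*, with string frame metric $G$, two-form $B$, dilaton $\phi$ and RR potentials $C=\sum_q C^{(q)}$. The sum includes the magnetic potentials. As in ref. [9], $g_s=1$ and $F^{(q+1)}=dC^{(q)}-dB\wedge C^{(q-2)}$. We define

$$
E=G-B,\qquad K=e^{-B}\wedge C,\qquad\text{so that}\qquad dK=e^{-B}\wedge\sum_q F^{(q+1)} . \tag{2.1}
$$

Let $k_i$ be vector fields that leave $E$, $\phi$ and $K$ invariant, with $[k_i,k_j]=c_{ij}{}^l k_l$. We write $\iota_i$ and $L_i$ for the contraction with $k_i$ and the Lie derivative along it. Let $\Lambda^{ij}$ be a constant antisymmetric matrix obeying the classical Yang–Baxter equation and the unimodularity condition,

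$$
\Lambda^{i[l}\Lambda^{|j|m}c_{ij}{}^{n]}=0,\qquad \Lambda^{ij}c_{ij}{}^l=0 . \tag{2.2}
$$

Put $\theta^{MN}=\Lambda^{ij}k_i^Mk_j^N$ and $\iota_\theta=\frac12\Lambda^{ij}\iota_i\iota_j$. The deformed background is [8, 15, 19]

$$
E_\theta=(1+E\theta)^{-1}E,\qquad e^{-\phi_\theta}=e^{-\phi}\sqrt{\det(1+E\theta)},\qquad K_\theta=e^{\iota_\theta}K . \tag{2.3}
$$

The RR rule is usually given for field strengths, $dK_\theta=e^{\iota_\theta}dK$. To check that (2.3) reproduces it, let $\mathsf b=\Lambda^{ij}\iota_iL_j$. Unimodularity gives $[d,\iota_\theta]=-\mathsf b$. The Yang–Baxter equation gives $[\mathsf b,\iota_\theta]=\Lambda^{ij}\Lambda^{lm}c_{jl}{}^n\iota_i\iota_n\iota_m=0$. Hence

$$
e^{\iota_\theta}\,d=(d+\mathsf b)\,e^{\iota_\theta}, \tag{2.4}
$$

and the claim follows from $\mathsf bK=0$.

Ordinary non-commutativity corresponds to two translations, with $\theta^{23}=\vartheta$ constant. If the seed has $B=0$ and its metric along the plane is $u\,[(dx^2)^2+(dx^3)^2]$, the deformed fields are

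$$
G_{22}=G_{33}=uh,\qquad B=\vartheta u^2h\,dx^2\wedge dx^3,\qquad e^{2\phi_\theta}=h\,e^{2\phi},\qquad h=\frac1{1+\vartheta^2u^2}. \tag{2.5}
$$

For $AdS_5\times S^5$ we have $u=r^2/R^2$, with $r^2=\sum_{m=1}^6(y^m)^2$, and

$$
ds^2=u\,dx_{1,3}^2+u^{-1}d\vec y^{\,2},\qquad K=u^2d^4x+\tilde C,\qquad \tilde C=R^4\frac{\rho^4}{r^4}\,\omega_3\wedge d\psi . \tag{2.6}
$$

Here $\rho$ and $\omega_3$ are the radius and the unit three-sphere volume form in the space of $y^1,\dots,y^4$, and $\psi$ is the polar angle in the $y^5y^6$ plane. Taking $\vartheta=-\Theta^2R^2$ we get $h^{-1}=1+\Theta^4r^4$ and

$$
K_\theta=K+\Theta^2\frac{r^4}{R^2}\,dx^0\wedge dx^1 . \tag{2.7}
$$

This is the Maldacena–Russo background of refs. [5, 9].

## 3 D-brane probe

In units of the tension, and with $2\pi\alpha'$ absorbed in the gauge field, the Lagrangian of a D$p$-brane is

$$
\mathcal L=-e^{-\phi}\sqrt{-\det(P[E]+F)}+\big[P[K]\wedge e^{F}\big]_{p+1}, \tag{3.1}
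$$

where $P[\cdot]$ is the pullback. We denote it by $\mathcal L_0$ in the seed and by $\mathcal L_\theta$ in the background (2.3).

### 3.1 The action in the deformed background

We use the static gauge $X^M=(\xi^a,Y^I(\xi))$. As suggested by T-duality and generalized geometry [20], we collect the first derivatives of the fields in one antisymmetric $10\times10$ matrix:

$$
\mathbb F_{ab}=F_{ab},\qquad \mathbb F_{aI}=-\mathbb F_{Ia}=-\partial_aY^I,\qquad \mathbb F_{IJ}=0 . \tag{3.2}
$$

Let $P_\parallel$ and $P_\perp$ project on the indices $a$ and $I$, and put

$$
U=P_\parallel+P_\perp\mathbb F,\qquad W=P_\perp+P_\parallel\mathbb F .
$$

We also introduce the anticommuting operators on forms $\gamma^a=d\xi^a\wedge$ and $\gamma^I=-\iota_{\partial_I}$, and write $\Gamma(\mathbb F)=\frac12\mathbb F_{MN}\gamma^M\gamma^N$. Let $\langle\cdot\rangle$ be the coefficient of $d\xi^0\wedge\dots\wedge d\xi^p$ in a ten-dimensional form. Then

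$$
\mathcal L_0(X,\mathbb F)=-e^{-\phi}\sqrt{-\det(EU+W)}+\big\langle e^{\Gamma(\mathbb F)}K\big\rangle . \tag{3.3}
$$

To verify the first term, multiply $EU+W$ on the left by $\begin{pmatrix}1&\partial_aY^I\\0&1\end{pmatrix}$. The result is block triangular, with diagonal blocks $P[E]+F$ and $1$. For the second term, note that $\exp(\partial_aY^I\,d\xi^a\wedge\iota_{\partial_I})$ replaces $dY^I$ by $dY^I+\partial_aY^Id\xi^a$.

The right-hand side of (3.3) makes sense for any antisymmetric $\mathbb F$, and we take it as the definition of $\mathcal L_0$ when $\mathbb F_{IJ}\ne0$. These components enter as the commutators of scalars do in the Myers action [21].

Now define

$$
\Pi_{ai}=k_i^bF_{ba},\qquad \Pi_{Ii}=k_i^I-k_i^a\partial_aY^I,\qquad \Phi_{ij}=F_{ab}k_i^ak_j^b . \tag{3.4}
$$

In matrix form, $\Pi=W^Tk=(P_\perp-\mathbb FP_\parallel)k$ and $\Phi=\Pi^TP_\parallel k$. Define also

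$$
\Delta=\sqrt{\det(1+\Phi\Lambda)},\qquad \mathbb F'=\mathbb F+\Pi\,\Lambda(1+\Phi\Lambda)^{-1}\Pi^T . \tag{3.5}
$$

We work in the region $\Delta>0$ around $\Phi=0$.

By (2.3),

$$
e^{-2\phi_\theta}\det(E_\theta U+W)=e^{-2\phi}\det\big(E(U+\theta W)+W\big).
$$

Let $Z=1+P_\parallel\theta W=1+P_\parallel k\Lambda\Pi^T$. Then $\det Z=\Delta^2$ and $\Pi^TZ=(1+\Phi\Lambda)\Pi^T$. It follows that

$$
\mathbb F'Z=\mathbb FZ+\Pi\Lambda\Pi^T=\mathbb F+P_\perp\theta W .
$$

If $U'$ and $W'$ are built from $\mathbb F'$, this gives $U'Z=U+\theta W$ and $W'Z=W$. The determinant above is therefore $\Delta^2\det(EU'+W')$.

The Wess–Zumino term transforms with the same $\Delta$ and the same $\mathbb F'$. We show in appendix A that $\langle e^{\Gamma(\mathbb F)}e^{\iota_\theta}K\rangle=\Delta\,\langle e^{\Gamma(\mathbb F')}K\rangle$. Altogether,

$$
\boxed{\;\mathcal L_\theta(X,\mathbb F)=\Delta\;\mathcal L_0(X,\mathbb F')\;} \tag{3.6}
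$$

This identity holds at each point, off shell, for any embedding and gauge field.

### 3.2 Fluctuations

Take a solution of the seed equations with worldvolume $\Sigma$ and flux $F_0$. We say that the deformation *preserves the brane* if

$$
k_i\ \text{is tangent to }\Sigma\qquad\text{and}\qquad \iota_iF_0=0\qquad\text{for all } i. \tag{3.7}
$$

Choose normal coordinates with $\Sigma$ at $Y=0$. Isometries commute with the normal exponential map, so

$$
k_i=k_i^a(\xi)\,\partial_a+\omega_i{}^I{}_J(\xi)\,Y^J\partial_I .
$$

Write $F=F_0+dA$ and $\mathbb A_M=(A_a,-Y^I)$. With the convention $\partial_I\equiv0$ on worldvolume fields, the fluctuation of $\mathbb F_{MN}$ is $\partial_M\mathbb A_N-\partial_N\mathbb A_M$.

Let $\delta_i$ be the Lie derivative along $k_i$, acting on $A$ as a one-form and on $Y$ as a normal vector. These operators obey $[\delta_i,\delta_j]=c_{ij}{}^l\delta_l$. With $A_i=k_i^aA_a$, eq. (3.4) becomes

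$$
\Pi_{Mi}=\delta_i\mathbb A_M-\partial_MA_i,\qquad \Phi_{ij}=dA(k_i,k_j). \tag{3.8}
$$

Both quantities are linear in the fluctuation.

Define $D^{MN}$ by $\delta\mathcal L_0=\frac12D^{MN}\delta\mathbb F_{MN}$ at fixed $X$. Let $\mathcal L^{(0)}$ and $D_0^{MN}$ be the values of $\mathcal L_0$ and $D^{MN}$ at $\mathbb A=0$. They are invariant densities on $\Sigma$. Indeed, at $Y=0$ the flow of $k_i$ acts block-diagonally on the indices $(a,I)$, and (3.3) is covariant under such transformations.

Let $\Delta_1$ be the part of $\Delta$ linear in $A$. Expanding (3.6) gives

$$
\mathcal L_\theta=\mathcal L_0+(\Delta-1-\Delta_1)\,\mathcal L^{(0)}+\Big[\Delta_1\mathcal L_0+\tfrac12D^{MN}\Lambda^{ij}\Pi_{Mi}\Pi_{Nj}\Big]+O(\mathbb A^3). \tag{3.9}
$$

We analyze the two corrections in turn, writing $\simeq$ for equality up to a total derivative.

By appendix A, $\Delta$ is the zero-form part of $e^{\iota_\theta}e^{dA}$. Write $e^{dA}=1+d\beta$, and let $\alpha$ be the one-form part of $e^{\iota_\theta}\beta$. Then (2.4) and unimodularity give

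$$
\Delta-1=\mathsf b\,\alpha=\Lambda^{ij}k_j^a\partial_a(\iota_i\alpha),\qquad \Delta_1=-\Lambda^{ij}k_i^a\partial_aA_j . \tag{3.10}
$$

Since $\partial_a(k_j^a\mathcal L^{(0)})=0$, the first correction in (3.9) is a total derivative.

For the square bracket, let $\mathcal E^M$ be the Euler–Lagrange expressions of $\mathcal L_0$. In particular $\mathcal E^b=-\partial_aD^{ab}$. Each $k_i$ is a symmetry of the seed action and of $F_0$, so

$$
\partial_a(k_i^a\mathcal L_0)=\mathcal E^M\delta_i\mathbb A_M+\partial_a\big(D^{aM}\delta_i\mathbb A_M\big).
$$

Integrating by parts twice, we find

$$
\Delta_1\mathcal L_0\simeq\Lambda^{ij}A_j\,\mathcal E^M\delta_i\mathbb A_M-\Lambda^{ij}\partial_aA_j\,D^{aM}\delta_i\mathbb A_M . \tag{3.11}
$$

Introduce the bracket $\{\mathbb A_M,\mathbb A_N\}=\Lambda^{ij}\,\delta_i\mathbb A_M\,\delta_j\mathbb A_N$. By (3.8),

$$
\tfrac12D^{MN}\Lambda^{ij}\Pi_{Mi}\Pi_{Nj}=\tfrac12D^{MN}\{\mathbb A_M,\mathbb A_N\}+\Lambda^{ij}\partial_aA_j\,D^{aM}\delta_i\mathbb A_M+\tfrac12\Lambda^{ij}D^{ab}\partial_aA_i\,\partial_bA_j . \tag{3.12}
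$$

The middle term cancels the last term of (3.11). The last term is $\simeq-\frac12\Lambda^{ij}A_j\,\mathcal E^b\partial_bA_i$. The square bracket in (3.9) is thus equivalent to

$$
\tfrac12D^{MN}\{\mathbb A_M,\mathbb A_N\}+\mathcal E^Ms_M,\qquad s_M=\Lambda^{ij}A_j\big(\delta_i\mathbb A_M-\tfrac12\partial_MA_i\big). \tag{3.13}
$$

The term $\mathcal E^Ms_M$ is at least cubic, because $\mathcal E^M$ vanishes on the solution. In the other term, at quadratic order, we may replace $D$ by the invariant density $D_0$ and integrate by parts:

$$
\tfrac12D_0^{MN}\{\mathbb A_M,\mathbb A_N\}\simeq-\tfrac12D_0^{MN}\mathbb A_M\,\Lambda^{ij}\delta_i\delta_j\mathbb A_N=-\tfrac14\Lambda^{ij}c_{ij}{}^l\,D_0^{MN}\mathbb A_M\,\delta_l\mathbb A_N=0 .
$$

We have proved our main result.

> *If a deformation (2.2)–(2.3) preserves a probe brane in the sense of (3.7), then*
> $$\mathcal L_\theta\simeq\mathcal L_0+O(\mathbb A^3). \tag{3.14}$$
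> *The brane solves the deformed equations of motion, and its linearized equations are identical to those in the seed. With the same boundary conditions, the bosonic spectrum is unchanged.*

The proof uses neither supersymmetry nor any expansion in $\Lambda$. It covers bent embeddings and black hole seeds. It also allows fluxes that obey (3.7), such as the radial electric field dual to a baryon density.

## 4 Meson spectrum

### 4.1 The D7-brane

Place a D7-brane in the seed (2.6), with $\xi^a=(x^\mu,y^\alpha)$, $\alpha=1,\dots,4$, and $Y^I=(y^5,y^6-L)$. Eq. (3.3) becomes

$$
\mathcal L_0=-\sqrt{\det(1+\mathcal G^{-1}\mathbb F)}+\tfrac18u^2\epsilon^{\alpha\beta\gamma\delta}F_{\alpha\beta}F_{\gamma\delta}+\big\langle e^{\Gamma(\mathbb F)}\tilde C\big\rangle, \tag{4.1}
$$

where $\mathcal G=\mathrm{diag}(u\,\eta_{\mu\nu},\,u^{-1}\delta_{\alpha\beta},\,u\,\delta_{IJ})$. The last term is cubic in $\mathbb F$. Hence $\mathcal L_0$ has no linear term, $D_0=0$, and to first order

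$$
D^{MN}=-\mathbb F^{MN}+\tfrac12u^2\epsilon^{MN\gamma\delta}F_{\gamma\delta}. \tag{4.2}
$$

Here indices are raised with $\mathcal G$, and $\epsilon$ has only $y^\alpha$ components.

The embedding $Y=0$ is preserved by $ISO(1,3)\times SO(4)$, which also leaves $K$ invariant. The result (3.14) therefore applies to every solution of (2.2) in this algebra. Examples are the Maldacena–Russo background, the dipole deformations built with an $SO(4)$ rotation, and non-abelian twists such as

$$
\theta=\vartheta\,\partial_2\wedge\partial_3+\kappa\,\partial_1\wedge(x^2\partial_3-x^3\partial_2).
$$

In all of them the fluctuations obey the equations solved in ref. [3]. The dispersion relation is $q_0^2=\vec q^{\,2}+M^2$, with

$$
\boxed{\;M^2=\frac{4L^2}{R^4}\,(n+l+\nu+1)(n+l+\nu+2),\qquad n=0,1,2,\dots\;} \tag{4.3}
$$

The towers are:

- $\nu=0$, $l\ge0$, for the two transverse scalars and the four-dimensional vector;
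- $\nu=0$, $l\ge1$, for the scalar that involves $A_\rho$;
- $\nu=\pm1$, $l\ge1$, for the two scalars from the gauge field on the three-sphere.

For the Maldacena–Russo background no integration by parts is needed. There $\Delta=1+\Theta^2R^2F_{23}$, and the quadratic terms of $\mathcal L_\theta$ and $\mathcal L_0$ are equal. Thus every tower is infinite and no mode disappears, at any value of $\Theta$.

### 4.2 The six-form potential

Since this contradicts ref. [9], we check it without using the RR rule in (2.3). The Wess–Zumino term of that paper contains $C^{(2)}$ and $C^{(4)}$ only. Its entire dependence on $\Theta$ at quadratic order comes from

$$
-P[\tilde C]\wedge F\wedge B . \tag{4.4}
$$

This term cannot stand alone, because it is not gauge invariant. Adding a multiple of the closed form $\omega_3\wedge d\psi$ to $\tilde C$ changes the resulting scalar–vector coupling by a multiple of $\partial_\rho(r^4h)\neq0$.

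A D7-brane also couples to $C^{(6)}$, which is non-zero here. From $F^{(3)}=4\Theta^2R^{-2}r^3\,dx^0\wedge dx^1\wedge dr$ and the metric (2.5), we find that $F^{(7)}$ is a constant multiple of $r^4h\,dx^2\wedge dx^3\wedge\omega_5$, where $\omega_5$ is the volume form of $S^5$. So is $B\wedge F^{(5)}$. The two constants are equal, because

$$
dF^{(7)}=dB\wedge F^{(5)}=d(B\wedge F^{(5)})
$$

and $r^4h$ is not constant. Hence $F^{(7)}=B\wedge F^{(5)}$.

Together with $F^{(9)}=0$ and $B\wedge B=0$, this shows that the six-form and eight-form parts of $K_\theta$ are closed. Closed parts contribute only total derivatives, so we may take

$$
C^{(6)}=B\wedge\tilde C,\qquad C^{(8)}=0 . \tag{4.5}
$$

The coupling $P[C^{(6)}]\wedge(F-P[B])$ then cancels (4.4) identically.

The $\Theta$-dependent masses of ref. [10] were likewise obtained with a single potential, $C^{(3)}$. Condition (3.7) holds for their D8-branes, so with the complete action those masses are undeformed as well.

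## 5 Meson interactions

### 5.1 Three-meson couplings

For the D7-brane, $D_0$ and the linear term of $\mathcal L_0$ vanish. The remainder in (3.9) is then of fourth order. The term $\mathcal E^Ms_M$ in (3.13) is absorbed by the local redefinition $\mathbb A+s\to\mathbb A$, which is the Seiberg–Witten map at first order. For every deformation of section 4.1 we obtain

$$
\mathcal L_\theta\simeq\mathcal L_0-\tfrac12\mathbb F^{MN}\{\mathbb A_M,\mathbb A_N\}+\tfrac14u^2\epsilon^{\alpha\beta\gamma\delta}F_{\alpha\beta}\{A_\gamma,A_\delta\}+O(\mathbb A^4). \tag{5.1}
$$

The change in the three-meson couplings is therefore exactly linear in $\Lambda$. It has the form of a non-abelian vertex, with the commutator replaced by the bracket.

As an example, take the $l=0$ vector mesons in the Maldacena–Russo background. With $z=\rho^2/(\rho^2+L^2)$, their modes are [3]

$$
\varphi_n=\sqrt{\frac{(n+2)(2n+3)}{n+1}}\;(1-z)\,P_n^{(1,1)}(1-2z),\qquad \int_0^1\frac{z\,dz}{1-z}\,\varphi_m\varphi_n=\delta_{mn}.
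$$

The kinetic term carries the factor $\pi^2T_7R^4=N/[8\pi^2(2\pi\alpha')^2]$. Canonical fields $V^n_\mu$ are thus defined by $A_\mu=2\pi\alpha'\sqrt{8\pi^2/N}\sum_n\varphi_nV^n_\mu$. Writing $V^n_{\mu\nu}$ for their field strengths, eq. (5.1) gives

$$
\mathcal L_{VVV}=\pi\alpha'\Theta^2R^2\sum_{m,n,p}g_{mnp}\,V^{m\,\mu\nu}\big(\partial_2V^n_\mu\,\partial_3V^p_\nu-\partial_3V^n_\mu\,\partial_2V^p_\nu\big), \tag{5.2}
$$

$$
g_{mnp}=\sqrt{\frac{8\pi^2}{N}}\int_0^1\frac{z\,dz}{1-z}\,\varphi_m\varphi_n\varphi_p,\qquad g_{000}=2\pi\sqrt{\frac3N}.
$$

These overlaps are the ones that govern the commutative theory with several flavors [22]. With a single flavor, the commutative Lagrangian (4.1) has no such vertex.

### 5.2 The action to all orders

For $\theta^{23}=\vartheta$ constant, with $x^2$ and $x^3$ along the brane, we can sum the expansion. Eq. (3.5) reads

$$
\Delta=1-\vartheta F_{23},\qquad \mathbb F'_{MN}=\mathbb F_{MN}+\frac{\vartheta}{\Delta}\big(\mathbb F_{2M}\mathbb F_{3N}-\mathbb F_{3M}\mathbb F_{2N}\big). \tag{5.3}
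$$

Let $A$ now be the full gauge field, in the gauge $A_2=0$. We use the semiclassical Seiberg–Witten change of coordinates [17], which in this gauge is explicit:

$$
\hat x^2=x^2-\vartheta A_3,\qquad \hat\xi^a=\xi^a\ \ (a\neq2),\qquad \hat{\mathbb A}_M(\hat\xi)=\mathbb A_M(\xi).
$$

Its Jacobian is $\Delta$, and

$$
\hat\partial_2=\Delta^{-1}\partial_2,\qquad \hat\partial_M=\partial_M+\vartheta\Delta^{-1}(\partial_MA_3)\,\partial_2\quad (M\ne2).
$$

Define

$$
\hat{\mathbb F}_{MN}=\hat\partial_M\hat{\mathbb A}_N-\hat\partial_N\hat{\mathbb A}_M+\{\hat{\mathbb A}_M,\hat{\mathbb A}_N\},\qquad \{f,g\}=\vartheta\big(\hat\partial_2f\,\hat\partial_3g-\hat\partial_3f\,\hat\partial_2g\big).
$$

The chain rule gives $\hat{\mathbb F}_{2N}=\mathbb F_{2N}/\Delta$ and, for $M,N\neq2$,

$$
\hat{\mathbb F}_{MN}=\mathbb F_{MN}+\frac\vartheta\Delta\big(\partial_2\mathbb A_M\,\mathbb F_{3N}-\partial_2\mathbb A_N\,\mathbb F_{3M}\big).
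$$

Both agree with (5.3). Since the seed does not depend on $x^2$, eq. (3.6) yields

$$
\int d^{p+1}\xi\;\mathcal L_\theta(X,\mathbb F)=\int d^{p+1}\hat\xi\;\mathcal L_0(\hat X,\hat{\mathbb F}). \tag{5.4}
$$

The right-hand side is invariant under $\delta\hat{\mathbb A}_M=\hat\partial_M\varepsilon+\{\hat{\mathbb A}_M,\varepsilon\}$, so it can be used in any gauge. The flavor brane is thus a gauge theory of area-preserving maps of the plane, living in the undeformed geometry.

Each bracket contains two fields. A vertex with $n\ge3$ fields therefore has degree at most $\lfloor n/2\rfloor\le n-2$ in $\vartheta$. Consequently, every tree diagram with $n$ external mesons is a polynomial in $\Theta^2$ of degree at most $n-2$. Nothing singular happens to these diagrams at intermediate $\Theta$.

### 5.3 A magnetic field in the non-commutative plane

A constant flux $F_{23}=H$ violates (3.7), but (5.4) still applies. Put $\Delta_0=1+\Theta^2R^2H>0$ and $\hat H=H/\Delta_0$. The background has $\hat x^2=\Delta_0x^2$ and $\hat A_3=\hat H\hat x^2$.

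Around it, fluctuations are differentiated with $\hat\partial_2=\Delta_0^{-1}\partial_2$ and with $\hat\partial_3+\{\hat A_3,\cdot\}=\Delta_0^{-1}\partial_3$. At quadratic order the bracket of two fluctuations multiplies a coefficient independent of $\hat x^2$ and $\hat x^3$, so it is a total derivative.

The embedding is therefore the commutative one in the field $\hat H$, and the frequencies are

$$
\omega_\Theta(H;q_1,q_2,q_3)=\omega_0\Big(\frac H{\Delta_0};\,q_1,\frac{q_2}{\Delta_0},\frac{q_3}{\Delta_0}\Big), \tag{5.5}
$$

where $\omega_0$ is the commutative spectrum in a magnetic field [23]. Here the spectrum does depend on $\Theta$, so the flux condition in (3.7) cannot be dropped.

## 6 Semiclassical strings in the non-commutative background

Mesons of large spin are rotating strings attached to the D7-brane. We treat them with the worldsheet TsT map [24], which is known to preserve Neumann conditions [15].

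Let $\vec x=(x^2,x^3)$, and let $\epsilon$ be the antisymmetric matrix with $\epsilon_{23}=1$. In conformal gauge, and in units of the string tension, the momentum density and its flux in the background (2.5) are

$$
\vec p=uh\,(\dot{\vec x}+\vartheta u\,\epsilon\vec x\,'),\qquad \vec\jmath=uh\,(\vec x\,'+\vartheta u\,\epsilon\dot{\vec x}) . \tag{6.1}
$$

The equation of motion is $\dot{\vec p}=\vec\jmath\,'$, and $\vec\jmath=0$ at the ends. Hence there is a vector $\vec w$ with $\vec w\,'=\vec p$ and $\dot{\vec w}=\vec\jmath$, which is constant in time at each end. We fix its additive constant by requiring the two end values to be opposite.

Put $\vec x_0=\vec x+\vartheta\epsilon\vec w$. From (6.1),

$$
u\,\dot{\vec x}_0=\vec p,\qquad u\,\vec x_0'=\vec\jmath,
$$

so $\vec x_0$ satisfies the commutative equation and boundary conditions. The plane contributes

$$
\tfrac12\big(u^{-1}\vec p^{\,2}+u\,|\vec x\,'+\vartheta\epsilon\vec p\,|^2\big)=\tfrac12\big(u^{-1}\vec p^{\,2}+u\,\vec x_0'^{\,2}\big)
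$$

to the Hamiltonian density, and $\vec p\cdot\vec x\,'=\vec p\cdot\vec x_0'$. The Virasoro constraints and the equations for the other coordinates are therefore also the commutative ones. The map is invertible and leaves the energy unchanged.

For the conserved angular momentum $J=\int d\sigma\,\vec x\cdot\epsilon\vec p$ we get

$$
J_0-J=\vartheta\int d\sigma\;\vec w\cdot\vec w\,'=\frac\vartheta2\,\big[\,\vec w^{\,2}\,\big]_{\rm ends}=0 . \tag{6.2}
$$

Thus *classical open strings in the two backgrounds are in one-to-one correspondence, with equal energy and equal angular momentum.*

For a rigid rotation, $\vec x_0=\varrho_0(\sigma)(\cos\omega\tau,\sin\omega\tau)$, the vector $\vec w$ equals $-u\varrho_0'/\omega$ times the angular unit vector. The deformed string rotates rigidly with the same $\omega$ and the same $r(\sigma)$, and its profile is

$$
\varrho(\sigma)=\varrho_0(\sigma)-\frac{\Theta^2r(\sigma)^2}{\omega}\,\varrho_0'(\sigma). \tag{6.3}
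$$

This is the tilted string of ref. [9] in closed form. Since $\varrho_0'=0$ at the ends, the endpoints do not move, and the depth of the string is also unchanged. These facts and the invariance of $E(J)$ are the numerical observations of ref. [16]. As noted there, the $\Theta$-dependent curves of ref. [9] omit the $B$-field contribution to $J$.

## 7 Summary and conclusions

We have shown that a unimodular Yang–Baxter deformation that preserves a probe brane does not change its linearized equations. For flavored non-commutative $\mathcal N=4$ Yang–Mills theory the exact spectrum is (4.3). The forbidden range of $\Theta$ found in ref. [9] is an artifact of omitting $C^{(6)}$. The deformation first appears in the cubic couplings (5.1), and for constant non-commutativity its full effect is given by (5.4). This is the strong-coupling counterpart of planar equivalence [11].

Our results concern the bosonic fields of a single brane, described by the action (3.1). We have not treated fermions, derivative corrections or backreaction. When a generator moves the brane, the spectrum can change, as it does in the $\beta$-deformed theory [25]. Formula (3.6) remains valid in that case and could be used to study it.

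## Appendix A. The Wess–Zumino identity

We may assume that $\Lambda$ is invertible, by restricting to its image. For anticommuting $b_i$, Grassmann variables $\eta^i$ and an invertible antisymmetric matrix $S$,

$$
\int d\eta\;e^{\frac12\eta^iS_{ij}\eta^j+\eta^ib_i}=\mathrm{Pf}(S)\;e^{\frac12(S^{-1})^{ij}b_ib_j}. \tag{A.1}
$$

Taking $S=\Lambda^{-1}$ and $b_i=\iota_i$ represents $e^{\iota_\theta}$ as a Gaussian average of $e^{\eta^i\iota_i}$.

Write $\iota_i=\kappa_i-k_i^I\gamma^I$, with $\kappa_i=k_i^a\iota_{\partial_a}$. The commutator $[\kappa_i,\Gamma(\mathbb F)]=k_i^a\mathbb F_{aM}\gamma^M$ gives

$$
e^{\Gamma(\mathbb F)}\,\iota_i\,e^{-\Gamma(\mathbb F)}=\kappa_i-\pi_i,\qquad \pi_i=\Pi_{Mi}\gamma^M,\qquad \kappa_i\pi_j+\pi_j\kappa_i=-\Phi_{ij}.
$$

By the Baker–Campbell–Hausdorff formula,

$$
e^{\eta^i(\kappa_i-\pi_i)}=e^{\eta^i\kappa_i}\,e^{-\eta^i\pi_i}\,e^{\frac12\eta^i\Phi_{ij}\eta^j}.
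$$

The first factor drops out of $\langle\cdot\rangle$, since $\iota_{\partial_a}$ removes $d\xi^a$ from any form. Therefore

$$
\big\langle e^{\Gamma(\mathbb F)}e^{\iota_\theta}K\big\rangle=\frac1{\mathrm{Pf}(\Lambda^{-1})}\int d\eta\;\Big\langle e^{\frac12\eta(\Lambda^{-1}+\Phi)\eta-\eta^i\pi_i}\,e^{\Gamma(\mathbb F)}K\Big\rangle .
$$

Now apply (A.1) with $S=\Lambda^{-1}+\Phi$. The ratio of Pfaffians is $\Delta$, and $S^{-1}=\Lambda(1+\Phi\Lambda)^{-1}$. The result is $\Delta\,\langle e^{\Gamma(\mathbb F')}K\rangle$, as claimed.

Finally, on the worldvolume $e^{\eta^i\iota_i}$ replaces $d\xi^a$ by $d\xi^a+\eta^ik_i^a$. The zero-form part of $e^{\eta^i\iota_i}e^{dA}$ is thus $e^{\frac12\eta\Phi\eta}$, with $\Phi$ as in (3.8). Its Gaussian average is $\Delta$, which is the statement used in (3.10).

## Appendix B. The non-commutative Maldacena–Núñez background

Ref. [9] also studied flavor D5-branes in the background of ref. [26]. It found a scalar–vector coupling there and left the resulting equations unsolved.

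The metric, $B$-field and dilaton of this background are given by (2.5), with $u=e^\phi$ and $\vartheta=\Theta$, where $\phi$ is the seed dilaton. In terms of an internal two-form $\mathcal C$, the potentials listed in ref. [9] are $C^{(2)}$ and

$$
C^{(4)}=B\wedge C^{(2)}+\Theta\,dx^0\wedge dx^1\wedge\mathcal C,\qquad C^{(6)}=-h\,d^4x\wedge\mathcal C .
$$

Our $h$ is the inverse of the function so named there. Multiplying by $e^{-B}$, we find

$$
K_\theta=C^{(2)}+\Theta\,dx^0\wedge dx^1\wedge\mathcal C-d^4x\wedge\mathcal C=e^{\iota_\theta}\big(C^{(2)}-d^4x\wedge\mathcal C\big).
$$

This has the form (2.3).

The flavor embeddings of ref. [27] fill $x^2$ and $x^3$ and carry no flux, so (3.14) applies. All their linearized equations are those of the commutative theory.

The Wess–Zumino coupling found in ref. [9] is present in this case, but it is cancelled by the Born–Infeld term. These embeddings are bent, so neither term of the action is stationary by itself. Each contributes to the square bracket in (3.9), and only the sum vanishes at quadratic order.

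## References

1. J. Maldacena, hep-th/9711200.
2. A. Karch and E. Katz, hep-th/0205236.
3. M. Kruczenski, D. Mateos, R. Myers and D. Winters, hep-th/0304032.
4. N. Seiberg and E. Witten, hep-th/9908142.
5. A. Hashimoto and N. Itzhaki, hep-th/9907166; J. Maldacena and J. Russo, hep-th/9908134.
6. O. Lunin and J. Maldacena, hep-th/0502086.
7. S. van Tongeren, arXiv:1506.01023.
8. R. Borsato and L. Wulff, arXiv:1608.03570 and arXiv:1806.04083.
9. D. Areán, A. Paredes and A. V. Ramallo, hep-th/0505181.
10. T. Nakajima, Y. Ohtake and K. Suzuki, arXiv:1310.0393.
11. T. Filk, Phys. Lett. B376 (1996) 53; T. Meier and S. van Tongeren, arXiv:2305.15470.
12. T. Araujo, I. Bakhmatov, E. Ó Colgáin, J. Sakamoto, M. Sheikh-Jabbari and K. Yoshida, arXiv:1702.02861.
13. D. Berman et al., hep-th/0011282.
14. J. Brugués, J. Gomis, T. Mateos and T. Ramírez, hep-th/0212179.
15. E. Imeroni, arXiv:0808.1271.
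16. S. Haque and A. Hashimoto, arXiv:0903.4841.
17. L. Cornalba, hep-th/9909081; B. Jurčo, P. Schupp and J. Wess, hep-th/0102129; B. Jurčo, P. Schupp and J. Vysoký, arXiv:1303.6096.
18. S. Mukhi and N. Suryanarayana, hep-th/0104045; H. Liu and J. Michelson, hep-th/0104139.
19. I. Bakhmatov, Ö. Kelekci, E. Ó Colgáin and M. Sheikh-Jabbari, arXiv:1710.06784; J. Sakamoto and Y. Sakatani, arXiv:1803.05903.
20. T. Asakawa, S. Sasa and S. Watamura, arXiv:1206.6964; T. Asakawa, H. Muraki and S. Watamura, arXiv:1402.0942.
21. R. Myers, hep-th/9910053.
22. S. Hong, S. Yoon and M. Strassler, hep-th/0409118.
23. V. Filev, C. Johnson, R. Rashkov and K. Viswanathan, hep-th/0701001.
24. S. Frolov, hep-th/0503201.
25. S. Penati, M. Pirrone and C. Ratti, arXiv:0710.4292.
26. T. Mateos, J. Pons and P. Talavera, hep-th/0209150.
27. C. Núñez, A. Paredes and A. V. Ramallo, hep-th/0311201.
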